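\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[vlined,ruled,algo2e]{algorithm2e}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uP}{\overline{P}}

\begin{document}

\title[Probability bounds and random sets]{Beyond generalized p-boxes: when are probability bounds a random set?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Destercke, Dubois and Chojnacki showed that lower and upper probability bounds on nested events always define a random set. We determine how far this property extends. On an arbitrary space, we characterize the families of events for which it holds whatever the bounds. We also show that a conjunction of $k\ge2$ possibility distributions is a random set as soon as it is $k$-monotone, and that this order is optimal. On a finite space we then drop all structural hypotheses. For any credal set given by $N$ linear constraints, one can decide in polynomial time whether it is a random set and compute its mass assignment. There are at most $N+1$ focal sets, and this bound is sharp. Recognizing $k$-monotonicity is also polynomial for each fixed $k$, but is coNP-complete when $k$ is part of the input.
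\end{abstract}

\maketitle

\section{Introduction}

Several theories describe a probability distribution that is only partly known. The theory of imprecise probabilities~\cite{Walley} accepts any consistent list of bounds and works with the convex set of distributions that satisfy them, called a credal set. The theory of random sets~\cite{Dempster,Shafer} is narrower, but easier to compute with: a random set can be sampled, and its lower expectations are weighted sums of minima. Since information tends to arrive in the form of bounds, it is useful to know when it can be turned into a random set without loss.

Destercke, Dubois and Chojnacki~\cite{DDC1} proved that this is possible for generalized p-boxes, that is, for lower and upper bounds on a chain of events of a finite space. They also gave an algorithm that builds the random set. Troffaes and Destercke~\cite{TD} later treated chains in arbitrary spaces. Close relatives of p-boxes, such as probability intervals and clouds, do not have this property in general~\cite{Campos,DDC2}.

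This paper gives necessary and sufficient conditions, at three levels of generality.
\begin{itemize}
\item Bounds carried by $k\ge2$ chains form a random set if and only if their lower probability is $k$-monotone (Theorem~\ref{thm:chains}).
\item A family of events yields a random set for \emph{all} consistent lower bounds if and only if no two of its members cross and no three have pairwise disjoint complements (Theorem~\ref{thm:families}).
\item For \emph{arbitrary} linear constraints on a finite space, a polynomial-time algorithm either builds the equivalent random set or establishes that there is none (Theorem~\ref{thm:algo}).
\end{itemize}
The first two results hold on any space. The third replaces the $2^n$ sign conditions that define a belief function on $n$ elements by polynomially many linear programs.

Section~\ref{sec:back} collects the notions we need and reviews earlier work. Section~\ref{sec:struct} contains the structural results, and Section~\ref{sec:recog} the algorithm and its limits. Short proofs follow their statements, and the others are in the appendix.

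\section{Lower probabilities, random sets and assessments}
\label{sec:back}

\subsection{Basic notions}

Let $X$ be a non-empty set. All subsets of $X$ are events, and probabilities are finitely additive unless they are called Borel. A \emph{capacity} is a non-decreasing set-function $\mu$ with $\mu(\emptyset)=0$ and $\mu(X)=1$. For $k\ge2$, a set-function is \emph{$k$-monotone} if, for all events $A_1,\dots,A_k$,
\[
\mu\Big(\bigcup_{i=1}^kA_i\Big)\ge\sum_{\emptyset\ne I\subseteq\{1,\dots,k\}}(-1)^{|I|+1}\mu\Big(\bigcap_{i\in I}A_i\Big).
\]
It is \emph{$\infty$-monotone} if this holds for every $k$. Its \emph{core} $\cP_\mu$ is the set of additive $Q$ with $Q\ge\mu$ and $Q(X)=\mu(X)$. An event $A$ is \emph{tight} for $Q$ if $Q(A)=\mu(A)$.

Suppose that $X$ is finite and $\mu(\emptyset)=0$. The \emph{M\"obius transform} $m$ of $\mu$ is defined by $\mu(A)=\sum_{E\subseteq A}m(E)$. A capacity is $\infty$-monotone exactly when $m\ge0$. It is then a \emph{belief function}, $m$ is the distribution of a random set, and the sets with $m(E)>0$ are its \emph{focal sets}. We write $Q(h)=\sum_xh(x)Q(\{x\})$. The following facts are classical~\cite{CJ,Shapley}.
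\begin{itemize}
\item[(F1)] $\mu$ is $k$-monotone if and only if
\begin{equation}\label{eq:CJ}
\sum_{K\subseteq E\subseteq A}m(E)\ge0\qquad\text{whenever }K\subseteq A\text{ and }2\le|K|\le k .
\end{equation}
For $|K|=1$ the sum equals $\mu(A)-\mu(A\setminus K)$. A $2$-monotone $\mu$ is non-decreasing if it is non-negative on singletons.
\item[(F2)] Let $\mu$ be $2$-monotone. Every chain of events is tight for some $Q\in\cP_\mu$. The tight events of any $Q\in\cP_\mu$ are closed under union and intersection. For every $h:X\to\mathbb R$,
\[
\min_{Q\in\cP_\mu}Q(h)=\sum_{E\neq\emptyset} m(E)\min_Eh .
\]
\item[(F3)] The core of a belief function consists of the probabilities obtained by sharing each mass $m(E)$ among the elements of $E$.
\end{itemize}

\subsection{Assessments}

\begin{defn}
An \emph{assessment} is a family $\cF$ of non-empty proper subsets of $X$, together with a mapping $\ell:\cF\to[0,1]$. Its credal set $\cP$ consists of the probabilities $P$ with $P(A)\ge\ell(A)$ for all $A\in\cF$. The assessment is \emph{consistent} if $\cP\ne\emptyset$. We then put $\lP(S)=\min_{P\in\cP}P(S)$ and $\uP(S)=1-\lP(S^c)$.
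\end{defn}

An upper bound on $A$ is recorded as a lower bound on $A^c$. The set $\cP$ is the core of $\lP$. We say that the assessment \emph{is a random set} if $\lP$ is $\infty$-monotone. On a finite space, (F2) shows that this means $\cP=\cP_{Bel}$ for some belief function $Bel$, which is the notion used in~\cite{DDC1}.

Infinite spaces are handled by a standard reduction. For a finite subfamily $\cF_0\subseteq\cF$, let $\cP_{\cF_0}$ and $\lP_{\cF_0}$ be the credal set and the lower probability obtained by keeping only the bounds on $\cF_0$.

\begin{lem}\label{lem:finite}
For a consistent assessment, $\lP_{\cF_0}(S)$ increases to $\lP(S)$ as $\cF_0$ grows. If $\cA\supseteq\cF_0$ is a finite algebra, the restriction of $\cP_{\cF_0}$ to $\cA$ is the credal set of the same bounds on the finite space of atoms of $\cA$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:finite}}]
Let $c=\sup_{\cF_0}\lP_{\cF_0}(S)\le\lP(S)$. The sets $\{P\in\cP_{\cF_0}:P(S)\le c\}$ are non-empty, directed downwards, and compact for pointwise convergence. They have a common point, so $\lP(S)\le c$. For the second claim, a probability on $\cA$ extends to all events by placing the mass of each atom on one of its points.
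\end{proof}

\subsection{P-boxes and related models}

A generalized p-box~\cite{DDC1} is an assessment on a chain and on the complements of its members. It extends the p-boxes of Ferson \emph{et al.}~\cite{Ferson}, whose representation by random sets was studied by Kriegler and Held~\cite{KH}. Troffaes and Destercke~\cite{TD} showed that $\infty$-monotonicity persists on any totally preordered space.

On a finite space, lower bounds on one chain are equivalent to a possibility distribution~\cite{DDC1}. Assessments on $k$ chains are therefore the conjunctions $\cP_{\pi_1}\cap\dots\cap\cP_{\pi_k}$ of $k$ possibility distributions. Miranda, Troffaes and Destercke~\cite{MTD} studied when the minimum of two possibility measures is coherent, or is again a possibility measure. Neumaier's clouds~\cite{Neumaier} are also given by two chains. The companion paper~\cite{DDC2} identifies comonotonic clouds with generalized p-boxes, and discusses the failure of $2$-monotonicity when a cut of the upper distribution crosses a cut of the lower one. It leaves the remaining clouds aside.

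For $2$-monotonicity, the theory of base polyhedra~\cite{Fujishige} already provides answers. Cross-free families of constraints, which go back to Edmonds and Giles~\cite{EG}, define such polyhedra. Frank, Kir\'aly, Pap and Pritchard~\cite{FKPP} decide in polynomial time whether a linear system defines a generalized polymatroid, and hence whether a credal set is the core of a $2$-monotone capacity. We know of no corresponding results for higher orders. With other kinds of input, the higher orders are intractable. When a capacity is accessed only through its values, exponentially many of them may be needed to certify that it is not a belief function, as Chakrabarty and Huang~\cite{CH} showed in the language of coverage functions. When it is given by its non-zero M\"obius coefficients, testing $k$-monotonicity is hard even for fixed $k$ (see Grabisch and Tiwary~\cite{GT} and the references there).

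\section{Random sets induced by probability bounds}
\label{sec:struct}

The following example shows that the answer may depend on the numerical bounds as well as on the events.

\begin{exmp}\label{ex:run}
Let $X=\{x_1,x_2,x_3,x_4\}$ and $0.3\le t\le1$, and assess
\[
P(\{x_1,x_2\})\ge0.3,\qquad P(\{x_2,x_3\})\ge0.3,\qquad P(\{x_1,x_2,x_3\})\ge t .
\]
All three bounds are attained, and $\lP(\{x_2\})=0$. So $\lP$ is not $2$-monotone when $t<0.6$. When $t\ge0.6$, the assessment is the random set with masses $0.3$, $0.3$ and $t-0.6$ on the three assessed events, and mass $1-t$ on $X$.
\end{exmp}

\subsection{Connecting several possibility distributions with random sets}

Let $X$ be finite, and consider $k$ chains of events. Choose linear orders $\le_1,\dots,\le_k$ such that the members of the $s$-th chain are initial segments for $\le_s$. For $T\ne\emptyset$, write $\max_sT$ for its largest element in $\le_s$, and put
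\[
K(T)=\{\max\nolimits_1T,\dots,\max\nolimits_kT\},\qquad
\widehat T=\{x: x\le_s\max\nolimits_sT\text{ for all }s\}.
\]
Call a non-empty set $E$ a \emph{box} if $\widehat E=E$.

\begin{prop}\label{prop:sandwich}
Let $\mu$ be a $k$-monotone capacity on a finite space, with $k\geq2$. The numbers
\begin{equation}\label{eq:mass}
m'(E)=\sum_{B\subseteq K(E)}(-1)^{|B|}\mu(E\setminus B)\qquad(E\text{ a box})
\end{equation}
form a mass assignment. Its belief function satisfies $Bel\le\mu$, with equality on every member of the $k$ chains.
\end{prop}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sandwich}}]
Let $m$ be the M\"obius transform of $\mu$. The sets $T$ and $\widehat T$ have the same $k$ maxima. So $\widehat T$ is a box, and for a box $E$ we have $\widehat T=E$ if and only if $K(E)\subseteq T\subseteq E$. These intervals partition the non-empty subsets of $X$. By inclusion--exclusion, $m'(E)=\sum_{K(E)\subseteq T\subseteq E}m(T)$. Hence the $m'(E)$ sum to $1$, and they are non-negative by (F1), since $1\le|K(E)|\le k$. For any event $S$,
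\[
\mu(S)-Bel(S)=\sum_{\text{boxes }E\not\subseteq S}\ \ \sum_{K(E)\subseteq T\subseteq E\cap S}m(T).
\]
Each inner sum is empty or non-negative, again by (F1). If $S$ is an initial segment of one of the orders, then $K(E)\subseteq S$ implies $E\subseteq S$, and all inner sums are empty.
\end{proof}

Thus $Bel$ is an outer approximation of $\mu$, of the kind studied in~\cite{MMV}, that is exact on $k$ prescribed chains. When these chains carry all the information, nothing is lost.

\begin{theorem}\label{thm:chains}
Let $X$ be arbitrary, and let $\cF$ be a union of $k\ge2$ chains. A consistent assessment on $\cF$ is a random set if and only if $\lP$ is $k$-monotone. If $X$ is finite, its masses are then given by~\eqref{eq:mass} with $\mu=\lP$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:chains}}]
Only sufficiency needs an argument. Fix events $S_1,\dots,S_r$ and a finite $\cF_0\subseteq\cF$, and let $\cA$ be the algebra generated by all these sets. Proposition~\ref{prop:sandwich} gives a belief function $Bel$ on $\cA$ with $Bel\le\lP$, and $Bel=\lP\ge\ell$ on $\cF_0$. Every element of its core satisfies the bounds on $\cF_0$. By (F2) and Lemma~\ref{lem:finite},
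\[
\lP_{\cF_0}\le Bel\le\lP\qquad\text{on }\cA .
\]
As $\cF_0$ grows, $Bel$ therefore converges to $\lP$ on the algebra generated by the $S_i$. The inequality of order $r$ passes to the limit. If $X$ is finite, take $\cF_0=\cF$ and $\cA=2^X$ to get $Bel=\lP$.
\end{proof}

In particular, a cloud, or any conjunction of two possibility distributions, is either a random set or not even $2$-monotone. For a p-box the two orders can be taken opposite, the boxes are intervals, and~\eqref{eq:mass} gives the masses found in~\cite{DDC1}. In Example~\ref{ex:run}, the box $E=\{x_1,x_2,x_3\}$ has $K(E)=\{x_1,x_3\}$, which gives the mass $t-0.3-0.3+0$.

\begin{exmp}\label{ex:sharp}
The order $k$ cannot be lowered. Let $|X|=k\ge3$, and assess $P(X\setminus\{x\})\ge1/(k-1)$ for each $x$. Let $\mu$ have M\"obius coefficient $1/(k-1)$ on each $X\setminus\{x\}$, coefficient $-1/(k-1)$ on $X$, and $0$ elsewhere. Its core is $\cP$. The sum in~\eqref{eq:CJ} can be negative only for $A=X$, where it equals $(k-1-|K|)/(k-1)$. So $\mu=\lP$ is $(k-1)$-monotone but not $k$-monotone.
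\end{exmp}

\subsection{Families of events that always induce random sets}

\begin{defn}
Two events $A,B$ \emph{cross} if $A\cap B$, $A\setminus B$, $B\setminus A$ and $(A\cup B)^c$ are all non-empty. A family is \emph{cross-free} if no two of its members cross. It is \emph{slim} if it is cross-free and no three of its members have pairwise disjoint complements.
\end{defn}

The second condition forbids upper bounds on three disjoint events.

\begin{theorem}\label{thm:families}
Let $X$ be arbitrary, and let $\cF$ be a family of non-empty proper subsets of $X$. The following statements are equivalent:
\begin{itemize}
\item[(i)] every consistent assessment on $\cF$ is a random set;
\item[(ii)] every consistent assessment on $\cF$ has a $3$-monotone lower probability;
\item[(iii)] $\cF$ is slim.
\end{itemize}
\end{theorem}

The proof, given in the appendix, removes one by one the assessed events that no other assessed event splits. Each of them contributes a single focal set. What remains is covered by two chains, and Theorem~\ref{thm:chains} applies.

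Two chains never contain three pairwise incomparable sets, so their union is slim as soon as it is cross-free. This recovers the results of~\cite{DDC1,TD} on p-boxes. It also shows that all the clouds left aside in~\cite{DDC2} are random sets, provided that their credal sets are non-empty. Slim families need not be covered by any bounded number of chains, as the next example shows.

\begin{exmp}
The following assessments are random sets whenever they are consistent.
\begin{itemize}
\item A generalized p-box together with a lower bound on every singleton.
\item Lower bounds on all classes of a hierarchy (a family of proper subsets, any two of which are nested or disjoint), together with upper bounds on the classes along two branches that descend from different maximal classes.
\end{itemize}
For instance, on four elements, the bounds $P(\{x_1\})\le0.4$, $P(\{x_1,x_2\})\ge0.5$, $P(\{x_3\})\ge0.1$ and $P(\{x_4\})\ge0.1$ give
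\begin{gather*}
m(\{x_1,x_2\})=0.4,\qquad m(\{x_2,x_3,x_4\})=0.3,\\
m(\{x_2\})=m(\{x_3\})=m(\{x_4\})=0.1 .
\end{gather*}
\end{exmp}

If every assessed event receives both a lower and an upper bound, we obtain a converse to the theorem of~\cite{DDC1}.

\begin{cor}\label{cor:twosided}
Let $X$ be finite and let $\cF$ be closed under complementation. Every consistent assessment on $\cF$ is a random set if and only if $\cF$ consists of a chain and the complements of its members.
\end{cor}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:twosided}}]
Such a family is slim. Conversely, let $\cF\neq\emptyset$ be slim, let $A$ be a minimal member, and fix $z\in A$. If $z\in B\in\cF$, then $A\subseteq B$. Otherwise minimality and cross-freeness would give $A\cup B=X$, and $B^c$ would be a member strictly inside $A$. Two incomparable members $B,B'$ containing $z$ would cover $X$. Then $B$, $B'$ and $A^c$ would have pairwise disjoint complements. So the members containing $z$ form a chain, and the others are their complements.
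\end{proof}

\subsection{Continuous spaces}

On an infinite space, $\infty$-monotonicity is a finitely additive notion. Under topological assumptions it yields a random set in the measure-theoretic sense. The following proposition, proved in the appendix by a weak compactness argument, applies to both theorems above.

\begin{prop}\label{prop:closed}
Let $X$ be a compact metric space. Consider a consistent assessment on closed events such that $\lP$ is $\infty$-monotone. There is a random non-empty closed set $\Gamma$ with the following property: a Borel probability $P$ satisfies the assessment if and only if a random point $\xi$ of law $P$ can be coupled with $\Gamma$ so that $\xi\in\Gamma$ almost surely.
\end{prop}

\section{Recognizing random sets}
\label{sec:recog}

We now turn to individual credal sets, with no assumption on the form of the constraints. Throughout this section $X=\{x_1,\dots,x_n\}$, and $\cP$ is a non-empty set of probabilities defined by $N$ inequalities
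\begin{equation}\label{eq:linear}
P(h_j)\ge c_j,\qquad j=1,\dots,N,
\end{equation}
where $h_j:X\to\mathbb R$. Bounds on events are the case where the $h_j$ are indicators. We still write $\lP$ and $\uP$ for the envelopes of $\cP$ on events. Each of their values is obtained from one linear program. In statements about running time, the data are rational and written in binary.

\subsection{The number of focal sets}

\begin{theorem}\label{thm:sparse}
If $\cP$ is the core of a $3$-monotone capacity, the M\"obius transform of this capacity has at most $N+1$ non-zero values. In particular, a random set described by $N$ constraints has at most $N+1$ focal sets.
\end{theorem}

The bound is attained for every $N\le2^n-2$. Indeed, choose $N+1$ non-empty events that form a family closed under supersets, and give them equal masses. The belief function vanishes outside this family, so the $N$ members other than $X$ describe its core.

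The order $3$ is optimal as well. For $n\geq3$, the $n$ bounds $P(\{x\})\le1/(n-1)$ give the $2$-monotone capacity $\lP(A)=\max(0,|A|-1)/(n-1)$. Its M\"obius transform equals $(-1)^{|E|}/(n-1)$ on every $E$ with $|E|\ge2$.

We prove a stronger statement, which also locates the non-zero coefficients. For distinct $x,y\in S$, put
\[
\partial_{xy}\mu(S)=\mu(S)-\mu(S\setminus\{x\})-\mu(S\setminus\{y\})+\mu(S\setminus\{x,y\})
=\!\!\sum_{\{x,y\}\subseteq E\subseteq S}\!\!m(E).
\]
For $Y\subseteq X$, let $\cH_Y$ be the family of sets $E\subseteq Y$ with $|E|\ge2$ such that
\begin{equation}\label{eq:clique}
\partial_{xy}\lP(E\cup Y^c)>0\qquad\text{for all distinct }x,y\in E .
\end{equation}

\begin{lem}\label{lem:count}
Suppose that $\cP$ is the core of a $3$-monotone capacity $\mu$, so that $\mu=\lP$.
\begin{itemize}
\item[(a)] If $|E|\ge2$ and $m(E)\ne0$, then $E\in\cH_X$.
\item[(b)] If $E\in\cH_{Y\cup\{z\}}$ and $|E\cap Y|\ge2$, then $E\cap Y\in\cH_Y$.
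\item[(c)] For every $Y$, we have $|\cH_Y|+|\{x\in Y:\mu(Y^c\cup\{x\})>\mu(Y^c)\}|\le N+1$.
\end{itemize}
\end{lem}

Theorem~\ref{thm:sparse} follows from (a) and from (c) with $Y=X$. The idea behind (c) is that a larger family would allow us to perturb $\mu$ in two opposite directions without affecting any constraint. When $\mu$ is a belief function, $\cH_X$ consists of the induced cliques of its hypergraph of focal sets. Padrol, Pilaud and Poullot~\cite{PPP} use these cliques to describe the deformations of Minkowski sums of simplices.

\subsection{A general transformation algorithm}

Lemma~\ref{lem:count} lets us compute a candidate mass assignment by adding the elements of $X$ one at a time. This follows the reconstruction scheme of Chakrabarty and Huang~\cite{CH}, with~\eqref{eq:clique} as a test that is unaffected by cancellations between coefficients. It remains to certify that the candidate has exactly the credal set $\cP$, without examining all events.

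Let $\cH$ be a family of sets of size at least two, called \emph{edges}. Two elements are \emph{adjacent} if some edge contains both. The \emph{blocks} of a set $W$ are the connected components of the adjacency graph induced on $W$. A non-empty set $A$ is \emph{solid} if any two distinct elements of $A$ are joined by a sequence of overlapping edges, each contained in $A$. The blocks of $X$ are solid, and we call them \emph{components}.

\begin{defn}
A \emph{bond} is a non-empty proper subset $D$ of a component $Z$ such that $D$ has a single block and $Z\setminus D$ is solid.
\end{defn}

Bonds play the role of the inseparable sets that index the facets of a base polyhedron~\cite{Fujishige}. Their enumeration below is modelled on that of minimal cuts in graphs~\cite{PS}.

\begin{lem}\label{lem:bonds}
Let $m$ be a real function supported on $\cH$ and the singletons, with total sum $1$, and let $g(A)=\sum_{E\subseteq A}m(E)$.
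\begin{itemize}
\item[(a)] An additive $P$ with $P(X)=1$ belongs to $\cP_g$ if and only if $P(D)\le1-g(D^c)$ for every bond and every component $D$.
\item[(b)] The bonds can be listed in polynomial time per bond.
\item[(c)] Given $K$ with $|K|\ge2$, one can test~\eqref{eq:CJ} for all $A\supseteq K$ in time polynomial in $n$, the size of $m$, $|\cH|$ and the number of bonds.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:facets}
If $\cP$ is the core of a $3$-monotone capacity, then $\cH_X$ has at most $N+n$ bonds.
\end{lem}

Algorithm~\ref{alg:main} combines these lemmas, whose proofs are in the appendix.

\begin{algorithm2e}
\KwIn{Constraints~\eqref{eq:linear} and an order $k\in\{3,4,\dots\}\cup\{\infty\}$}
\KwOut{The M\"obius transform of a $k$-monotone capacity with core $\cP$, or rejection}
\textbf{1.} Start with $\cH=\emptyset$. For $i=2,\dots,n$, let $Y=\{x_1,\dots,x_i\}$ and form the sets $T$ and $T\cup\{x_i\}$, where $T\in\cH$ or $T=\{x_j\}$ with $j<i$. Replace $\cH$ by those of size at least two that satisfy~\eqref{eq:clique}. Reject as soon as $|\cH|>N+1$\;
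\textbf{2.} For singletons and members $E$ of $\cH$, by increasing size, set $m(E)=\lP(E)-\sum_{E'\subsetneq E}m(E')$. Set $m=0$ elsewhere, and $g(A)=\sum_{E\subseteq A}m(E)$. Reject if $g(X)\ne1$\;
\textbf{3.} List the bonds of $\cH$. Reject as soon as there are more than $N+n$\;
\textbf{4.} If $k=\infty$, reject unless $m\ge0$. Otherwise, reject unless~\eqref{eq:CJ} holds\;
\textbf{5.} Reject if $\sum_Em(E)\min_Eh_j<c_j$ for some $j$, or if $\uP(D)>1-g(D^c)$ for some bond or component $D$. Otherwise return $m$\;
\caption{Linear constraints $\rightarrow$ random set or $k$-monotone capacity}
\label{alg:main}
\end{algorithm2e}

\begin{theorem}\label{thm:algo}
Given the constraints~\eqref{eq:linear}, one can decide in polynomial time whether $\cP=\cP_{Bel}$ for some belief function $Bel$, and if so compute its focal sets and their masses. For an integer $k\ge3$, the same can be done for $k$-monotone capacities and their M\"obius transforms, in time $n^k$ times a polynomial in the input size that does not depend on $k$.
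\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:algo}}]
Suppose that Algorithm~\ref{alg:main} returns $m$. We have $g(X)=1$ and $g(\{x\})=\lP(\{x\})\ge0$, so Step~4 shows that $g$ is a $k$-monotone capacity. The first test of Step~5 gives $\cP_g\subseteq\cP$ by (F2). The second gives $\cP\subseteq\cP_g$ by Lemma~\ref{lem:bonds}(a).

Conversely, suppose that $\cP$ is the core of a $k$-monotone capacity, which must be $\lP$. By Lemma~\ref{lem:count}(b,c), each round of Step~1 computes $\cH_Y$ and does not reject. By Lemma~\ref{lem:count}(a), Step~2 computes the M\"obius transform of $\lP$, so $g=\lP$. Step~3 does not reject, by Lemma~\ref{lem:facets}. The remaining tests are then passed.

On every input, Step~1 solves $O(n^3(N+n))$ linear programs. Step~2 solves a unitriangular $0$--$1$ system of order at most $N+n+1$, so the values of $m$ have polynomial bit size. Steps~3 and~5 are polynomial by Lemma~\ref{lem:bonds}(b) and the limit on the number of bonds. Step~4 is immediate if $k=\infty$. Otherwise it applies Lemma~\ref{lem:bonds}(c) to at most $n^k$ sets $K$.
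\end{proof}

\begin{exmp}
Take $t=0.7$ in Example~\ref{ex:run}. Step~1 ends with the three assessed events and $X$. Step~2 gives them the masses $0.3$, $0.3$, $0.1$ and $0.3$. The bonds are the complements of the three assessed events and of the four singletons. Both limits, $N+1=4$ and $N+n=7$, are reached.
\end{exmp}

\subsection{Intermediate orders of monotonicity}

With the result of~\cite{FKPP} for $k=2$, Theorem~\ref{thm:algo} shows that recognition is polynomial for every fixed $k\in\{2,3,\dots,\infty\}$. The dependence on $k$ cannot be made polynomial, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
When the integer $k\ge3$ is part of the input, deciding whether $\cP$ is the core of a $k$-monotone capacity is coNP-complete, and the complementary problem is W[1]-hard with parameter $k$. This holds even if the constraints are upper bounds on events with one or two elements.
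\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hard}}]
Run Algorithm~\ref{alg:main} with order $3$. If it rejects, the answer is negative. Otherwise it returns $m$, and a negative answer is certified by a pair $(K,A)$ violating~\eqref{eq:CJ}. So the problem is in coNP.

Deciding whether a regular graph has an independent set of size $k$ is NP-hard and W[1]-hard~\cite[Chapter~13]{Cygan}. Take a $d$-regular graph on $X$ with $q$ edges, where we may assume $d\ge1$, $n\ge3$ and $k\ge3$. Let $c=1/(kd-1)$. Define $g$ by $m(X\setminus e)=c$ for each edge $e$, by $m(X)=1-qc$, and by $m=0$ elsewhere. The core of $g$ is the set of probabilities satisfying
\[
P(\{x\})\le1-dc\quad(x\in X),\qquad P(e)\le1-c\quad(e\text{ an edge}).
\]
The sum in~\eqref{eq:CJ} is non-negative for $A\ne X$. For $A=X$ it equals $1-c\,r(K)$, where $r(K)\le d|K|$ is the number of edges meeting $K$. For $|K|\le k$, this is negative exactly when $|K|=k$ and $K$ is independent. Hence $g$ is a $2$-monotone capacity, and so it is the lower envelope of its core. It is $k$-monotone if and only if the graph has no independent set of size $k$.
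\end{proof}

\section{Conclusion}

Generalized p-boxes are random sets for two reasons: their events do not cross, and no three disjoint events receive upper bounds. These two conditions characterize the families of events that can be elicited freely without leaving the framework of random sets. Figure~\ref{fig:summary} places these families among the usual models. For other families the answer depends on the bounds. It is governed by monotonicity of order $k$ when $k$ chains are involved, and on a finite space it can always be found in polynomial time.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[every node/.style={draw,font=\scriptsize}]
\node (two) at (0,0) {2-monotone capacities};
\node (cf) at (-2.8,-1.1) {Cross-free assessments};
\node (rs) at (2.8,-1.1) {Random sets};
\node (pi) at (-4.4,-2.3) {Probability intervals};
\node[ultra thick] (sl) at (0,-2.3) {Slim assessments};
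\node (cl) at (0,-3.4) {Clouds without crossing cuts};
\node (pb) at (0,-4.5) {Generalized p-boxes};
\draw[->] (two) -- (cf);
\draw[->] (two) -- (rs);
\draw[->] (cf) -- (pi);
\draw[->] (cf) -- (sl);
\draw[->,ultra thick] (rs) -- (sl);
\draw[->] (sl) -- (cl);
\draw[->] (cl) -- (pb);
\end{tikzpicture}
\caption{Models on a finite space. An arrow points to a special case. The bold arrow is Theorem~\ref{thm:families}.}
\label{fig:summary}
\end{center}
\end{figure}

Two questions are not addressed here. When the constraints~\eqref{eq:linear} bear on general expectations, $\lP$ may be a belief function although $\cP$ is strictly smaller than its core, and we have not determined the complexity of detecting this weaker property. It would also be useful to compute a good approximating random set when Algorithm~\ref{alg:main} rejects, without the exponentially large programs that a direct formulation requires.

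\section*{Appendix}

The next lemma is known from the theory of base polyhedra~\cite{EG,Fujishige}. We include a proof for completeness.

\begin{lem}\label{lem:crossfree}
On a finite space, a consistent assessment on a cross-free family has a $2$-monotone lower probability.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:crossfree}}]
Fix $z\in X$. Let $\mathcal L$ consist of $X$, the singletons and, for each $A\in\cF$, whichever of $A$ and $A^c$ omits $z$. Any two members of $\mathcal L$ are nested or disjoint. So $\mathcal L$ is a rooted tree whose leaves are the singletons, and each other node is the disjoint union of its children.

Let $d\ne0$ be additive with $d(X)=0$. Start from a leaf $\{x\}$ with $d(\{x\})>0$, and climb to the first ancestor on which $d\le0$. This ancestor has a child on which $d<0$. Descend from it through nodes on which $d<0$, down to a leaf $\{y\}$. The difference of point masses $e=\delta_x-\delta_y$ is, on every node, either zero or of the same strict sign as $d$. Subtract from $d$ the largest multiple of $e$ that reverses no sign on $\mathcal L$, and repeat. Each step makes $d$ vanish on a further node. We obtain $d=\sum_i\lambda_ie_i$ with $\lambda_i>0$, where each $\lambda_ie_i(L)$ lies between $0$ and $d(L)$ for all $L\in\mathcal L$.

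Given $U$ and $V$, let $P\in\cP$ minimize $P(U\cap V)+P(U\cup V)$. Suppose that $Q(S)<P(S)$ for some $Q\in\cP$, where $S$ is one of these two sets. Decompose $d=Q-P$ as above. Some $e_i$ has $e_i(S)<0$, and $e_i$ is non-positive on the other set because the two sets are nested. On each node, $P+\lambda_ie_i$ lies between $P$ and $Q$, so it belongs to $\cP$. This contradicts the choice of $P$. Therefore
\[
\lP(U\cap V)+\lP(U\cup V)=P(U)+P(V)\ge\lP(U)+\lP(V).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:families}}]
Clearly (i) implies (ii).

\emph{(ii) implies (iii).} Suppose that $A,B\in\cF$ cross. Give them the bound $1/2$, and give all other members the bound $0$. Placing mass $1/2$ on each of $A\setminus B$ and $B\setminus A$ shows that $\lP(A\cap B)=0$. Placing mass $1/2$ on each of $A\cap B$ and $(A\cup B)^c$ shows that $\lP(A\cup B)\le1/2$. So $\lP$ is not $2$-monotone.

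Suppose instead that $A_1,A_2,A_3\in\cF$ have pairwise disjoint complements. Give them the bound $1/2$, and give all other members the bound $0$. Placing mass $1/2$ on each of $A_i^c$ and $A_j^c$ shows that $\lP(A_i\cap A_j)=0$ for $i\ne j$. The inequality of order $3$ would then give $1\ge3/2$.

\emph{(iii) implies (i).} Slimness is preserved by passing to a subfamily and to the atoms of a finite algebra containing it. Also, $\infty$-monotonicity is preserved by pointwise limits. By Lemma~\ref{lem:finite}, we may thus assume that $X$ is finite. We use induction on $|\cF|$. If $\cF$ is empty, $\lP$ has the single focal set $X$. Say that $B$ \emph{splits} $A$ if $A$ meets both $B$ and $B^c$.

Suppose first that some $A\in\cF$ is split by no member of $\cF$. Let $a=\ell(A)$, and let $u_A$ be the belief function with the single focal set $A$. Every probability $Q$ with $Q(A)=1$ satisfies $Q(B)=u_A(B)$ for all $B\in\cF$. If $a=1$, it follows that $\lP=u_A$. If $a<1$, let $\cP'$ be the credal set of the bounds
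\[
\ell'(B)=\max\Big(0,\frac{\ell(B)-a\,u_A(B)}{1-a}\Big),\qquad B\in\cF\setminus\{A\}.
\]
Then
\[
\cP=\{aQ+(1-a)P':\ Q(A)=1,\ P'\in\cP'\}.
\]
The inclusion from right to left is immediate. For the other, given $P\in\cP$, take $Q=P(\cdot\,|A)$, or any $Q$ carried by $A$ if $P(A)=0$. Since $P(A)\ge a$, the function $P'=(P-aQ)/(1-a)$ is a probability, and it satisfies the bounds $\ell'$. Thus $\cP'\ne\emptyset$ and $\lP=a\,u_A+(1-a)\lP'$. This is a belief function by induction.

Suppose now that every member of $\cF$ is split by another. Then every $A\in\cF$ contains the complement of a member. Indeed, take a minimal member $A'\subseteq A$, and a member $B$ that splits it. By minimality $B\not\subseteq A'$. As $A'$ and $B$ do not cross, $B^c\subseteq A'$.

We claim that $\cF$ has no three pairwise incomparable members. Two incomparable members either are disjoint or cover $X$. If $A_1\cap A_2=\emptyset$ and $A_1\cup A_3=X$, then $A_2\subseteq A_3$. So three pairwise incomparable members would be pairwise disjoint, or would have pairwise disjoint complements. Slimness excludes the second case. It excludes the first as well, because each of the three sets contains the complement of a member.

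By Dilworth's theorem, $\cF$ is a union of two chains. Lemma~\ref{lem:crossfree} shows that $\lP$ is $2$-monotone, and Theorem~\ref{thm:chains} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:closed}}]
The non-empty closed subsets of $X$ form a compact space $\mathcal K$ for the Hausdorff metric. For each finite algebra $\cA$ of Borel sets, the restriction of $\lP$ to $\cA$ is a belief function, with masses $m_\cA$. Let $\nu_\cA$ be the law on $\mathcal K$ obtained by moving each mass $m_\cA(E)$ to the closure of $E$. Direct the algebras by inclusion, and take a subnet along which $\nu_\cA$ converges weakly to a law $\nu$. Let $\Gamma$ have law $\nu$.

For $A\in\cF$, the set $\{C\in\mathcal K:C\subseteq A\}$ is closed. Its $\nu_\cA$-measure is at least $\lP(A)\ge\ell(A)$ once $A\in\cA$. The same bound therefore holds for $\nu$. So any $\xi$ with $\xi\in\Gamma$ almost surely satisfies the assessment.

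Conversely, let $P$ be a Borel probability that satisfies the assessment. By the Hahn--Banach theorem it extends to a finitely additive probability on all events, so $P\ge\lP$ on Borel sets. By (F3), applied to the atoms of $\cA$, there is a coupling of $P$ and $\nu_\cA$ carried by the closed set $\{(x,C):x\in C\}$. A weak limit along a further subnet is a coupling of $P$ and $\nu$ carried by the same set.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:count}}]
By (F1) with $|K|=2$ and $|K|=3$, the quantity $\partial_{xy}\mu(S)$ is non-negative and non-decreasing in $S$.

(a) If $\partial_{xy}\mu(E)=0$, then $\partial_{xy}\mu(S)=0$ whenever $\{x,y\}\subseteq S\subseteq E$. M\"obius inversion gives $m(E)=0$.

(b) This follows from the inclusion $E\cup(Y\cup\{z\})^c\subseteq(E\cap Y)\cup Y^c$.

(c) For $S\subseteq Y$, put $\mu_Y(S)=\mu(S\cup Y^c)-\mu(Y^c)$. This set-function is $2$-monotone. Let $\mathcal S$ consist of $\cH_Y$ and of the singletons on which $\mu_Y$ is positive. Suppose that $|\mathcal S|>N+1$. There is then a non-zero $\delta:\mathcal S\to\mathbb R$ with
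\[
\sum_{E\in\mathcal S}\delta(E)=0,\qquad\sum_{E\in\mathcal S}\delta(E)\min_Eh_j=0\quad(j=1,\dots,N).
\]
Define $\mu_\pm(S)=\mu_Y(S)\pm\varepsilon\sum_{E\in\mathcal S,\,E\subseteq S}\delta(E)$. The perturbation affects $\partial_{xy}\mu_Y(S)$ only if $\{x,y\}\subseteq E\subseteq S$ for some $E\in\cH_Y$. In that case $\partial_{xy}\mu_Y(S)\ge\partial_{xy}\mu(E\cup Y^c)>0$. It affects the value on a singleton only if that value is positive. So for small $\varepsilon>0$, both $\mu_\pm$ are $2$-monotone and non-negative. They have the same total mass as $\mu_Y$. By (F2), the minimum of $Q(h_j)$ is the same over the three cores.

Fix $P_0$ in the core of the restriction of $\mu$ to subsets of $Y^c$. For $Q\in\cP_{\mu_Y}$ and any event $A$,
\[
(P_0+Q)(A)\ge\mu(A\cap Y^c)+\mu(A\cup Y^c)-\mu(Y^c)\ge\mu(A).
\]
Hence $P_0+Q$ satisfies~\eqref{eq:linear}. By the equality of the minima, the probability $P_0+Q$ also satisfies~\eqref{eq:linear} for every $Q\in\cP_{\mu_\pm}$. It therefore lies in $\cP_\mu$, which gives $Q(S)\ge\mu_Y(S)$ for all $S\subseteq Y$. Minimizing over $Q$ yields $\mu_\pm\ge\mu_Y$ for both signs. The perturbation thus vanishes, so $\delta=0$ by M\"obius inversion. This is a contradiction.
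\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:bonds}}]
No edge meets two blocks of the same set. We first show:
\begin{equation}\label{eq:blocks}
\text{if $A$ is a solid subset of a component $Z$, the blocks of $Z\setminus A$ are bonds.}
\end{equation}
Let $D$ and $D'$ be distinct blocks of $Z\setminus A$, and join a point of $D'$ to $A$ by overlapping edges. Up to and including the first edge that meets $A$, all these edges meet $D'$. They therefore lie in $A\cup D'$ and avoid $D$. So $Z\setminus D$ is solid, which proves~\eqref{eq:blocks}.

(a) Necessity is clear. Put $t(W)=1-g(W^c)=\sum_{E\cap W\ne\emptyset}m(E)$. This quantity is the sum of its values on the blocks of $W$. The inequalities for the components sum to $1\le1$, so $P(Z)=t(Z)=g(Z)$ for every component $Z$. If $A\subseteq Z$ is solid, summing over the blocks of $Z\setminus A$ gives
\[
P(Z\setminus A)\le t(Z\setminus A)=g(Z)-g(A).
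\]
Thus $P(A)\ge g(A)$. For an arbitrary event, both $P$ and $g$ are the sums of their values on its maximal solid subsets.

(b) Say that an edge $E$ \emph{enters} a bond $D\subseteq Z$ if it meets both $D$ and $Z\setminus D$. Then $(Z\setminus D)\cup E$ is solid. By~\eqref{eq:blocks}, the blocks of $D\setminus E$ are bonds, strictly smaller than $D$. Start with the blocks of $Z\setminus\{x\}$, for every component $Z$ and every $x\in Z$. Close this list under the operation just described, processing each listed bond once.

Every bond $D^*\subseteq Z$ is reached. Choose $x$ in the solid set $A=Z\setminus D^*$, so that $D^*$ lies in a block of $Z\setminus\{x\}$. If $D^*\subsetneq D$ for a listed bond $D$, then $A$ meets both $D$ and $Z\setminus D$. Hence some edge $E\subseteq A$ enters $D$, and $D^*$ lies in a block of $D\setminus E$. Iterating leads to $D^*$.

(c) If no edge contains $K$, all the sums vanish. Otherwise $K$ lies in a component $Z$. Fix $x\in K$, and put
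\[
t_K(W)=\sum_{E\supseteq K,\ E\cap W\ne\emptyset}m(E),\qquad
\sigma(A)=\sum_{K\subseteq E\subseteq A}m(E)=t_K(Z)-t_K(Z\setminus A).
\]
We have $\sigma(A)=0$ if $K\not\subseteq A$. If $K\subseteq A$, then $\sigma(A)$ is unchanged when $A$ is replaced by its maximal solid subset containing $x$.

For the bonds $D\subseteq Z$, in order of increasing size, compute
\[
\tau(D)=\max\Big\{t_K(D),\ \max_{E\text{ entering }D}\ \sum_{D'\text{ block of }D\setminus E}\tau(D')\Big\}.
\]
Recall that $t_K$ is additive over disjoint sets that no edge joins. By induction on $|D|$, we obtain the following two properties.
\begin{itemize}
\item $\tau(D)=t_K(W)$ for some $W\subseteq D$.
\item $\tau(D)\ge t_K(D\setminus A)$ for every solid $A\subseteq Z$ that meets $Z\setminus D$.
\end{itemize}
The first is immediate. The second is immediate if $A\cap D=\emptyset$. Otherwise some edge $E\subseteq A$ enters $D$. Then $D\setminus A$ is the union of the sets $D'\setminus A$ over the blocks $D'$ of $D\setminus E$, and the induction hypothesis applies to each $D'$.

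Now let $v=t_K(Z)-\sum_D\tau(D)$, where $D$ ranges over the blocks of $Z\setminus\{x\}$. By the first property, $v=\sigma(A)$ for some $A$. By the second, $v\le\sigma(A)$ for every solid $A$ containing $x$. So all the sums are non-negative if and only if $v\ge0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:facets}}]
Write $\mu=\lP$, and take the members of $\cH_X$ as edges. Suppose that an edge $E$ is contained in $U\cup V$, but in neither $U$ nor $V$. Then
\begin{equation}\label{eq:strict}
\mu(U\cup V)+\mu(U\cap V)>\mu(U)+\mu(V).
\end{equation}
To see this, choose $x\in E\setminus U$ and $y\in E\setminus V$, and put $W=U\cup V$. Add the inequalities of $2$-monotonicity for the pairs $(U,W\setminus\{x,y\})$ and $(V,U\setminus\{y\})$. The result shows that the difference between the two sides of~\eqref{eq:strict} is at least $\partial_{xy}\mu(W)\ge\partial_{xy}\mu(E)>0$. In particular, $U$ and $V$ cannot both be tight for the same $P\in\cP$.

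By Lemmas~\ref{lem:count}(a) and~\ref{lem:bonds}(a), the polytope $\cP$ is described by the equations $P(Z)=\mu(Z)$ for the components, together with one inequality $P(Z\setminus D)\ge\mu(Z\setminus D)$ for each bond $D\subseteq Z$. None of these inequalities is an equality throughout $\cP$. Indeed, some edge meets both $D$ and $Z\setminus D$, so $Z\setminus D$ is not tight when $D$ is.

Let $D\subseteq Z$ and $D'\subseteq Z'$ be distinct bonds, and put $A=Z\setminus D$ and $A'=Z'\setminus D'$. By (F2), choose $P\in\cP$ that is tight on the chain
\[
A\setminus A'\ \subseteq\ A\ \subseteq\ A\cup(A')^c .
\]
We claim that $A'$ is not tight for $P$. Suppose that it is. Then $A\cap A'$ and $A\cup A'$ are tight as well.

Apply~\eqref{eq:strict} to $A\cup A'$ and $A\cup(A')^c$. It shows that no edge meets both $A'\setminus A$ and $(A')^c\setminus A$. Since some edge meets both $A'$ and $D'$, we must have $Z'=Z$. Since $D$ has a single block, $D$ is either contained in $A'$ or disjoint from it.

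Next apply~\eqref{eq:strict} to $A\cap A'$ and $A\setminus A'$. Since $A$ is solid, it too is either contained in $A'$ or disjoint from it. Now $A'$ is a non-empty proper subset of $Z$ other than $A$, so $A'=D$. But $A$ and $D$ cannot both be tight. This proves the claim.

Averaging over $D'\ne D$ gives a point of $\cP$ at which the inequality for $D$ is tight and those for all other bonds are strict. Distinct bonds therefore define distinct facets of $\cP$. On the other hand, $\cP$ is defined by $P(X)=1$, the $N$ constraints~\eqref{eq:linear} and $n$ non-negativity constraints. It has at most $N+n$ facets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Campos} L.~M. de Campos, J.~F. Huete and S. Moral, Probability intervals: a tool for uncertain reasoning, \emph{Internat. J. Uncertain. Fuzziness Knowledge-Based Systems} 2 (1994), 167--196.

\bibitem{CH} D. Chakrabarty and Z. Huang, Testing coverage functions, \emph{Proc. ICALP} 2012; arXiv:1205.1587.

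\bibitem{CJ} A. Chateauneuf and J.-Y. Jaffray, Some characterizations of lower probabilities and other monotone capacities through the use of M\"obius inversion, \emph{Math. Social Sci.} 17 (1989), 263--283.

\bibitem{Cygan} M. Cygan, F.~V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{Dempster} A.~P. Dempster, Upper and lower probabilities induced by a multivalued mapping, \emph{Ann. Math. Statist.} 38 (1967), 325--339.

\bibitem{DDC1} S. Destercke, D. Dubois and E. Chojnacki, Unifying practical uncertainty representations: I. Generalized p-boxes, \emph{Internat. J. Approx. Reason.} 49 (2008); arXiv:0808.2747.

\bibitem{DDC2} S. Destercke, D. Dubois and E. Chojnacki, Unifying practical uncertainty representations: II. Clouds, \emph{Internat. J. Approx. Reason.} 49 (2008); arXiv:0808.2779.

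\bibitem{EG} J. Edmonds and R. Giles, A min-max relation for submodular functions on graphs, \emph{Ann. Discrete Math.} 1 (1977), 185--204.

\bibitem{Ferson} S. Ferson, V. Kreinovich, L. Ginzburg, D.~S. Myers and K. Sentz, \emph{Constructing probability boxes and Dempster--Shafer structures}, Sandia National Laboratories, 2003.

\bibitem{FKPP} A. Frank, T. Kir\'aly, J. Pap and D. Pritchard, Characterizing and recognizing generalized polymatroids, \emph{Math. Program.} 146 (2014), 245--273.

\bibitem{Fujishige} S. Fujishige, \emph{Submodular Functions and Optimization}, 2nd ed., Elsevier, 2005.

\bibitem{GT} M. Grabisch and H.~R. Tiwary, Polyhedral methods for cooperative games: small lifts and hard faces, arXiv:2609.24593 (2026).

\bibitem{KH} E. Kriegler and H. Held, Utilizing belief functions for the estimation of future climate change, \emph{Internat. J. Approx. Reason.} 39 (2005), 185--209.

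\bibitem{MTD} E. Miranda, M.~C.~M. Troffaes and S. Destercke, A geometric and game-theoretic study of the conjunction of possibility measures, \emph{Inform. Sci.} 298 (2015).

\bibitem{MMV} I. Montes, E. Miranda and P. Vicig, Outer approximating coherent lower probabilities with belief functions, \emph{Internat. J. Approx. Reason.} 110 (2019).

\bibitem{Neumaier} A. Neumaier, Clouds, fuzzy sets and probability intervals, \emph{Reliable Computing} 10 (2004), 249--272.

\bibitem{PPP} A. Padrol, V. Pilaud and G. Poullot, Deformation cones of hypergraphic polytopes, \emph{S\'em. Lothar. Combin.} 86B (2022), Article 72.

\bibitem{PS} J.~S. Provan and D.~R. Shier, A paradigm for listing $(s,t)$-cuts in graphs, \emph{Algorithmica} 15 (1996), 351--372.

\bibitem{Shafer} G. Shafer, \emph{A Mathematical Theory of Evidence}, Princeton University Press, 1976.

\bibitem{Shapley} L.~S. Shapley, Cores of convex games, \emph{Internat. J. Game Theory} 1 (1971), 11--26.

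\bibitem{TD} M.~C.~M. Troffaes and S. Destercke, Probability boxes on totally preordered spaces for multivariate modelling, \emph{Internat. J. Approx. Reason.} 52 (2011); arXiv:1103.1805.

\bibitem{Walley} P. Walley, \emph{Statistical Reasoning with Imprecise Probabilities}, Chapman and Hall, 1991.

\end{thebibliography}

\end{document}
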